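\documentclass[reqno,12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathrm{T}}
\def\d{\mathrm{d}}
\def\End{\mathrm{End}}
\def\eCl{\mathrm{Cl}^0}
\def\Ric{\mathrm{Ric}}
\def\sym{\mathrm{sym}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\Spin{\mathrm{Spin}}
\def\fg{\mathfrak{g}}
\def\fs{\mathfrak{s}}
\def\fc{\mathfrak{c}}
\def\fl{\mathfrak{l}}
\def\cK{\mathcal{K}}
\def\cB{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}

\title[Clifford-affine structures]
{Local Geometry of Even Clifford Structures with a Torsion-Free Connection}
\author{Claude}
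\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hadfield and Moroianu proved that a Weyl connection preserving an even Clifford
structure is closed, with six low-dimensional exceptions. We show that in rank
at least $5$ no conformal structure is needed: every torsion-free connection
preserving an even Clifford structure is closed, unless rank and dimension both
equal $8$. We also allow the Clifford bundle to have any signature, and
determine exactly which further exceptions appear. Outside a short list of
cases the connection is moreover unique and locally symmetric, and we classify
the resulting structures locally.
\end{abstract}

\maketitle

\section{Introduction}

An even Clifford structure of rank $r$ on a manifold $M^n$ is given by a rank
$r$ bundle with scalar product $(E,h)$ and a representation
$\varphi:\eCl(E,h)\to\End(\T M)$. Moroianu and Semmelmann \cite{MS} defined
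these structures on Riemannian manifolds, requiring the metric to be
\emph{compatible}, in the sense that $\varphi(\Lambda^2E)$ is skew-symmetric.
They classified the parallel ones. Non-compact duals of the symmetric spaces in
their list had appeared earlier in supergravity \cite{dWTN}. Hadfield and
Moroianu \cite{HM} then considered Clifford-Weyl structures, in which $\varphi$
is parallel for a Weyl connection of a compatible conformal class. Their main
theorem says that this connection is closed, except possibly when
\begin{equation}\label{eq:six}
\begin{gathered}
(n,r)\in\{(2,2),(4,2),(4,3),(4,4),(8,8)\},\\
\text{or $(n,r)=(8,4)$ and $\varphi|_{\Lambda^2E}$ is injective.}
\end{gathered}
\end{equation}

Closedness makes sense for any torsion-free connection $D$. If $R$ is its
curvature, we call $F:=\frac1n\tr R$ its Faraday form and say that $D$ is
\emph{closed} if $F=0$. Equivalently, $D$ locally preserves a volume form, or
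its Ricci tensor is symmetric. For Weyl connections this is the usual notion.
One may therefore ask whether the conformal class is needed at all.

We call an even Clifford structure together with a torsion-free connection
preserving it a \emph{Clifford-affine structure}
(Definition~\ref{def:main}). No metric or conformal class is given on $M$, and
$h$ may have any signature. For even $r$ we write $\nu$ for the image under
$\varphi$ of the volume element of $E$.

\begin{theorem}\label{thm:closed}
Let $M^n$ carry a Clifford-affine structure of rank $r\ge5$. Assume that
$(n,r)$ is none of $(4,5)$, $(8,8)$, $(16,10)$, and that $\tr\nu=0$ if $r=6$.
Then $D$ is closed. In particular, if $h$ is definite and $r\geq5$, then $D$ is
closed unless $n=r=8$.
\end{theorem}

Above dimension $8$ the conclusion can be strengthened to a local
classification.

\begin{theorem}\label{thm:rigid}
Let $M^n$ carry a Clifford-affine structure of rank $r$ such that
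\begin{equation}\label{eq:star}
\begin{gathered}
r\ge5,\qquad n>8,\qquad (n,r)\neq(16,10),\,(32,12),\\
\text{and $\varphi$ is injective if $r=6$ or $(n,r)=(16,8)$.}
\end{gathered}
\end{equation}
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item The connection $D$ is locally symmetric, and is uniquely determined by
$(E,h,\varphi)$.
\item It is flat unless $r\in\{5,6\}$, or $r=8$ and $\varphi$ is not injective,
or $(n,r)$ is one of $(16,9)$, $(32,10)$, $(64,12)$, $(128,16)$.
\item The symmetric part $\Ric^\sym$ of the Ricci tensor is compatible. The
module $\T_xM$ and the form $\Ric^\sym_x$ at one point determine the structure
up to local isomorphism. Conversely, on a module satisfying \eqref{eq:star} and
listed in (ii), every compatible symmetric bilinear form, degenerate or not,
arises in this way.
\item If $r\ge9$ and $D$ is not flat, then $\Ric$ is a pseudo-Riemannian metric
with Levi-Civita connection $D$, and $M$ is locally a real form of one of the
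four Rosenfeld planes.
\end{enumerate}
\end{theorem}

For definite $h$ and $r\ge5$, condition \eqref{eq:star} excludes only $n=8$ and
the non-injective case of $(16,8)$. Returning to conformal manifolds, we obtain
the following statement, whose first part is \cite[Theorem~1]{HM} when $c$ and
$h$ are positive definite.

\begin{corollary}\label{cor:weyl}
Let $(M^n,c)$ carry a Clifford-Weyl structure of rank $r\ge2$, where $c$ and
$h$ have arbitrary signatures. Outside the cases \eqref{eq:six}, $D$ is closed.
If $r\ge5$ and $n>8$, then $D$ is either flat or the Levi-Civita connection of
a globally defined, locally symmetric Einstein metric in $c$.
\end{corollary}

None of the exclusions in the two theorems can be dropped. Following \cite{HM},
we call the excluded cases generic.

\begin{proposition}\label{prop:generic}
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item Consider a real module of dimension $n\ge2$ over an even Clifford algebra
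of rank $r\ge2$. Suppose that $r\le4$, or $(n,r)\in\{(4,5),(8,8),(16,10)\}$, or
$r=6$ and $\tr\nu\ne0$. Then it is the tangent module of a non-closed
Clifford-affine structure.
\item There are Clifford-affine structures which are not locally symmetric for
$(n,r)=(4,5)$, $(8,5)$, $(8,6)$, $(8,7)$, $(8,8)$, $(16,8)$, $(16,10)$,
$(32,12)$, and for every module of rank $6$ on which $\varphi$ is not
injective.
\end{enumerate}
\end{proposition}

The closest results in the literature concern holonomy. The holonomy algebras
of non-closed Weyl connections are known in Riemannian \cite{BM,Gr} and
Lorentzian \cite{Di} signature. For general torsion-free connections, the
irreducible holonomies were classified by Merkulov and Schwachh\"ofer
\cite{MeSc} (see also \cite{Sc} for tensor representations), and a description
of the completely reducible ones was announced in \cite{BB}. Our theorems
overlap with these works in the irreducible situation, and the pairs $(4,5)$,
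$(16,8)$, $(16,10)$, $(32,12)$ correspond to exotic holonomies listed in
\cite{MeSc}. However, we assume nothing about reducibility, and the holonomy in
Theorem~\ref{thm:rigid} fails to be completely reducible whenever $\Ric^\sym$
is degenerate and non-zero. The almost Cliffordian manifolds of \cite{HV} are
also defined without a metric, but have a different structure group.

The proofs rest on one contraction of the Bianchi identity for each monomial of
the even Clifford algebra. For quadratic monomials and Riemannian metrics this
contraction occurs in the proof of \cite[Proposition~2.10]{MS}, and
restrictions on $(n,r)$ were derived from Riemannian curvature identities
already in \cite{dWTN}. Here the monomials of degree four make up for the
missing metric, and those of degree six give the relation $n=16(r-8)$ satisfied
by the Rosenfeld planes. We use no classification of holonomy groups or of
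symmetric spaces, only the existence of certain examples.

Section~\ref{sec:prelim} fixes the algebraic setting and ends with the simple
case of a flat Clifford bundle. Theorem~\ref{thm:closed} is proved in
Section~\ref{sec:large} and Theorem~\ref{thm:rigid} in Section~\ref{sec:rigid}.
Section~\ref{sec:weyl} deals with conformal manifolds, including the low ranks,
and Section~\ref{sec:generic} with the generic cases.

\section{Preliminaries}\label{sec:prelim}

Manifolds are connected and algebra morphisms are unital. As in \cite{HM}, a
bundle $E$ of even rank may be only locally defined, with transition functions
given up to sign. The bundles $\Lambda^2E\subset\eCl(E,h)$ are then still
globally defined.

\begin{definition}\label{def:main}
A \emph{Clifford-affine structure} of rank $r\ge2$ on $M$ consists of
\begin{itemize}
\item an oriented, locally defined, rank $r$ bundle $E$ with a non-degenerate
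symmetric bilinear form $h$ and a connection $\nabla^E$ preserving $h$;
\item a torsion-free connection $D$ on $\T M$;
\item an algebra bundle morphism $\varphi:\eCl(E,h)\to\End(\T M)$, parallel for
$\nabla^E$ and $D$.
\end{itemize}
It is a \emph{Clifford-Weyl structure} on $(M,c)$ if $c$ is a conformal class
of compatible pseudo-Riemannian metrics which is preserved by $D$.
\end{definition}

An isomorphism of two structures of rank $r\geq 5$ is an affine diffeomorphism
matching the bundles $\varphi(\Lambda^2E)$.

Most of our arguments are pointwise, and we remove the signature by
complexifying. Fix $x\in M$, put $V:=\T_xM\otimes\C$, and take an orthonormal
basis $\xi_1,\dots,\xi_r$ of $E_x\otimes\C$, with $\xi_i\cdot\xi_i=-1$. The
letters $I,I'$ denote subsets of $\{1,\dots,r\}$ of even cardinality, and
$\alpha,\beta$ denote subsets with two elements. Let $J_I\in\End(V)$ be the
image of the ordered product of the $\xi_i$, $i\in I$. Writing $\triangle$ for
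symmetric difference, we have
\begin{equation}\label{eq:J}
J_I^2=(-1)^{|I|/2},\qquad
J_IJ_{I'}=(-1)^{|I\cap I'|}J_{I'}J_I=\pm J_{I\triangle I'}.
\end{equation}
For even $r$ we rescale $\nu$ so that $\nu=J_{\{1,\dots,r\}}$. It commutes with
all $J_I$, and $\varphi$ is injective exactly when $\nu$ is not a scalar.

Irreducible complex modules have dimension $2^{\lfloor(r-1)/2\rfloor}$, so this
number divides $n$. For $r\ge5$ we put $m:=n/4$. The divisibility condition
gives
\begin{align}
m=|r-6|\ &\Longrightarrow\ (n,r)\in\{(4,5),(8,8),(16,10)\},\label{eq:dim1}\\
m=r-4\ &\Longrightarrow\ (n,r)\in\{(4,5),(8,6),(16,8),(32,12)\},\label{eq:dim2}\\
m=4(r-8)\ &\Longrightarrow\ (n,r)\in\{(16,9),(32,10),(64,12),(128,16)\}.
\label{eq:dim3}
\end{align}

A bilinear form on $V$ is compatible if and only if it is invariant under the
finite group $\{\pm J_I\}$. We say that $V$ is of \emph{Euclidean type} if it
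carries a non-degenerate compatible symmetric form $g$. In that case the finite
group lies in a maximal compact subgroup of $\mathrm O(V,g)$. Hence $(V,g)$ is
the complexification of a real module over the Euclidean algebra $\eCl_r$ with
a compatible positive definite scalar product. It follows that $g$ is unique up
to automorphisms of the module $V$. By the standard table of real Clifford
modules, it also follows that
\begin{equation}\label{eq:real}
8\mid n\ \text{ if } r\ge5,\qquad
16(r-8)\mid n\ \text{ if } r\in\{9,10,12,16\}.
\end{equation}
Moreover $\tr\nu=0$ if $r=6$, since $\nu$ is then $g$-skew. When $h$ is
definite, averaging a scalar product on $\T_xM$ shows that $V$ is of Euclidean
type.

Let $\fs$ be the span of the $J_\alpha$, let $\fc$ be its commutant in
$\End(V)$, and put $\fg:=\fs+\fc$. Define
\[
\cK:=\{R\in\Lambda^2V^*\otimes\fg\ :\ R(X,Y)Z+R(Y,Z)X+R(Z,X)Y=0\}.
\]
Since $\varphi$ is parallel, $[R(X,Y),\varphi(a)]=\varphi(R^E(X,Y)a)$, and
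$R^E(X,Y)$ acts on the Clifford algebra as the commutator with an element of
$\Lambda^2E$. So the curvature of $D$ lies in $\cK$. The spaces $\cK$ form a
parallel bundle, so each derivative $D_XR$ lies in $\cK$ too.

Conversely, fix a real module, and suppose that a torsion-free connection has a
$\fg$-valued connection form in some local frame. Such frames exist if its
holonomy algebra lies in $\fg$. Write the connection form as $\varphi(\eta)$
plus a $\fc$-valued form, with $\eta$ taking values in $\Lambda^2E$. Then
$\nabla^E:=\d+[\eta,\cdot\,]$ and the constant morphism $\varphi$ define a
Clifford-affine structure. All our examples are obtained in this way.

Assume from now on that $r\ge5$, unless stated otherwise. If $0<|I|<r$, then
$J_I$ anticommutes with some $J_\alpha$, and therefore
\begin{equation}\label{eq:traceless}
\tr(J_IC)=0\qquad\text{for all } C\in\fc,\quad 0<|I|<r.
\end{equation}
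Consequently every $R\in\cK$ has a unique decomposition
\begin{equation}\label{eq:omega}
R=\sum_\alpha\omega_\alpha\otimes J_\alpha+C,\qquad
C\in\Lambda^2V^*\otimes\fc,\qquad \omega_\alpha=-\tfrac1n\tr(J_\alpha R).
\end{equation}

As a first illustration, we show that a flat Clifford bundle forces $D$ to be
flat. In algebraic terms,
\begin{equation}\label{eq:toy}
R\in\cK\ \text{ and }\ \omega_\alpha=0\ \text{ for all }\alpha
\quad\Longrightarrow\quad R=0.
\end{equation}
Indeed, $V$ is the sum of the four joint eigenspaces of $J_{12}$ and $J_{34}$,
and these are permuted transitively by the group generated by $J_{15}$ and
$J_{35}$. The values of $R$ lie in $\fc$, so they preserve each eigenspace. Let
each of $X,Y$ belong to an eigenspace, and let $Z$ belong to an eigenspace
different from those two. The Bianchi identity gives $R(X,Y)Z=0$. Thus $R(X,Y)$
vanishes on one eigenspace, and since it commutes with $J_{15}$ and $J_{35}$,
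it vanishes on $V$.

\section{Large rank Clifford-affine structures}\label{sec:large}

Let $r\ge5$ and $R\in\cK$. We derive linear relations between the Ricci tensor
$\rho$ of $R$ and the bilinear forms $b_\alpha$ and $T_I$, where
\begin{gather*}
\rho(X,Y):=\tr\big(Z\mapsto R(Z,X)Y\big),\qquad
b_\alpha(X,Y):=\omega_\alpha(X,J_\alpha Y),\\
T_I:=\rho+2\sum_{|\alpha\cap I|=1}b_\alpha .
\end{gather*}
On the space of bilinear forms we use the operators
\begin{gather*}
b^\top(X,Y):=b(Y,X),\qquad (U_Ib)(X,Y):=b(J_IX,J_IY),\\
(Nb)(X,Y):=(\tr\nu)\,b(X,\nu^{-1}Y)\qquad(r\text{ even}).
\end{gather*}
The skew-symmetry of $\omega_\alpha$ reads
\begin{equation}\label{eq:skew}
b_\alpha^\top=U_\alpha b_\alpha.
\end{equation}

Put $\rho_I(X,Y):=\tr(Z\mapsto J_IR(Z,X)Y)$. Applying $J_I$ to the Bianchi
identity and taking the trace in $Z$ gives
\begin{equation}\label{eq:bianchi}
\rho_I(X,Y)-\rho_I(Y,X)=-\tr\big(J_IR(X,Y)\big).
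\end{equation}
For $I=\emptyset$ this is $\rho-\rho^\top=-nF$. By \eqref{eq:J} and
\eqref{eq:omega},
\[
J_IR(Z,X)Y=R(Z,X)J_IY+2\sum_{|\alpha\cap I|=1}\omega_\alpha(X,Z)\,J_\alpha J_IY,
\]
and the trace in $Z$ yields $\rho_I(X,Y)=T_I(X,J_IY)$. We insert this in
\eqref{eq:bianchi} and replace $Y$ by $J_I^{-1}Y=(-1)^{|I|/2}J_IY$. The right
hand side becomes $-\tr(J_IR(X,J_I^{-1}Y))$. If $0<|I|<r$, then by
\eqref{eq:traceless} the term $C$ does not contribute to this trace, and
$\omega_\alpha$ contributes only if $I$ is $\alpha$ or its complement
$\alpha^c$. In the latter case $J_I=\pm\nu J_\alpha$. We obtain the basic
identity
\begin{equation}\label{eq:main}
T_I-(-1)^{|I|/2}\,U_IT_I^\top=
\begin{cases}
-n\,b_\alpha&\text{if } I=\alpha,\\
-Nb_\alpha&\text{if } I=\alpha^c,\\
0&\text{for all other $I$ with } 0<|I|<r.
\end{cases}
\end{equation}

The $U_I$ are commuting involutions with $U_IU_{I'}=U_{I\triangle I'}$, and
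they commute with $N$ and with transposition. The space of bilinear forms is
therefore the sum of joint eigenspaces on which
\[
U_I=\chi_P(I):=(-1)^{|I\cap P|}.
\]
These are indexed by the unordered partitions $\{1,\dots,r\}=P\sqcup Q$. We put
$p:=|P|$ and $q:=|Q|$, and arrange that $p\le q$, so that $q\ge3$. A
superscript $P$ denotes the component in the corresponding eigenspace. The
eigenspace with $P=\emptyset$ consists of the compatible forms. Equations
\eqref{eq:skew} and \eqref{eq:main} hold for each component separately.

Fix $P$, and write
\[
\rho^P=-2(\sigma+\kappa),\qquad \sigma^\top=\sigma,\quad\kappa^\top=-\kappa.
\]
Let $u$, $v$, $w$ be the averages of $b_\alpha^P$ over the pairs $\alpha$
contained in $P$, contained in $Q$, and meeting both, respectively. An average
over no pairs is zero. By \eqref{eq:skew}, $u$ and $v$ are symmetric and $w$ is
skew. Counting the pairs with $|\alpha\cap I|=1$, we find that the average of
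$T_I^P$ over all $I$ with $|I\cap P|=s$ and $|I\cap Q|=t$ equals
$-2(\sigma_{st}+\kappa_{st})$, where
\[
\sigma_{st}:=\sigma-s(p-s)u-t(q-t)v,\qquad
\kappa_{st}:=\kappa-\big(s(q-t)+t(p-s)\big)w.
\]
The corresponding average of the left hand side of \eqref{eq:main} is thus
$-4\kappa_{st}$ if $s+\frac{s+t}2$ is even, and $-4\sigma_{st}$ if it is odd.

Taking $(s,t)=(2,0),(0,2),(1,1)$ gives
\begin{align}
\sigma&=(m+2p-4)\,u&&\text{if } p\ge2,\label{eq:20}\\
\sigma&=(m+2q-4)\,v,\label{eq:02}\\
\kappa&=(m+r-2)\,w&&\text{if } p\ge1.\label{eq:11}
\end{align}
Suppose now that $r\ne6$, or that $r=6$ and $\tr\nu=0$. Then the right hand
side of \eqref{eq:main} vanishes for $|I|=4$, and
$(s,t)=(0,4),(2,2),(1,3),(3,1)$ give
\begin{align}
\kappa&=4p\,w&&\text{if } q\ge4,\label{eq:04}\\
\kappa&=2(r-4)\,w&&\text{if } p\ge2,\label{eq:22}\\
\sigma&=(p-1)\,u+3(q-3)\,v&&\text{if } p\ge1,\label{eq:13}\\
\sigma&=3(p-3)\,u+(q-1)\,v&&\text{if } p\ge3.\label{eq:31}
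\end{align}

If $p=0$, then $\kappa=0$ by \eqref{eq:04}. If $p=1$, then \eqref{eq:11} and
\eqref{eq:04} give $(m+r-6)w=0$. If $p\ge2$, then \eqref{eq:11} and
\eqref{eq:22} give $(m-r+6)w=0$. So unless $m=|r-6|$, we have $\kappa=0$ for
every $P$. This means that $\rho$ is symmetric, that is, $F=0$. In view of
\eqref{eq:dim1}, the first assertion of Theorem~\ref{thm:closed} is proved.

If $h$ is definite, $V$ is of Euclidean type. Then $\tr\nu=0$ for $r=6$, and
\eqref{eq:real} rules out $(4,5)$ and $(16,10)$. This proves the second
assertion.

\section{Rigidity in large rank}\label{sec:rigid}

In this section we assume \eqref{eq:star} and keep the preceding notation. The
algebraic content of Theorem~\ref{thm:rigid} is the following.

\begin{proposition}\label{prop:b}
For every $R\in\cK$, the forms $b_\alpha$ are all equal to a single compatible
symmetric form $b$. It satisfies
\begin{equation}\label{eq:b}
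\omega_\alpha(X,Y)=b(J_\alpha X,Y),\qquad \rho^\sym=-2(m+2r-4)\,b,
\end{equation}
and the linear map $R\mapsto b$ is injective.
\end{proposition}

\begin{proof}
We begin with two consequences of \eqref{eq:main} which involve no averaging.
By \eqref{eq:skew}, the case $I=\alpha$ can be written as
\begin{equation}\label{eq:gram}
(n-8)\,b_\alpha^P+4\sum_{\chi_P(\beta)=\chi_P(\alpha)}|\alpha\cap\beta|\,b_\beta^P
=-\rho^P-\chi_P(\alpha)(\rho^P)^\top.
\end{equation}
The numbers $|\alpha\cap\beta|$ form a Gram matrix and $n>8$, so the matrix of
this system is positive definite. In particular, $\rho^P=0$ implies
$b^P_\alpha=0$ for all $\alpha$.

Next let $r$ be even. We have $T_{\alpha^c}=T_\alpha$ and
$\chi_P(\alpha^c)=(-1)^p\chi_P(\alpha)$. If $p+r/2$ is even, the $P$-components
of \eqref{eq:main} for $I=\alpha$ and $I=\alpha^c$ therefore have the same left
hand side, whence $Nb_\alpha^P=n\,b_\alpha^P$. The eigenvalues of $N$ are among
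$\pm(n_+-n_-)$, where $n_\pm$ are the dimensions of the two eigenspaces of
$\nu$. If $\varphi$ is injective then $|n_+-n_-|<n$. Hence
\begin{equation}\label{eq:chiral}
r\text{ and }p+\tfrac r2\text{ even},\ \ \varphi\text{ injective}
\quad\Longrightarrow\quad b^P_\alpha=0\ \text{ for all }\alpha.
\end{equation}

We now show that $\rho^P=0$ whenever $p\ge1$. Suppose first that $r\neq6$. By
\eqref{eq:dim1} and \eqref{eq:star} we have $m\ne|r-6|$, so $\kappa=0$ by
Section~\ref{sec:large}. Assume that $\sigma\neq0$, and use \eqref{eq:20} and
\eqref{eq:02} to express $u$ and $v$ as multiples of $\sigma$.

If $p=1$, equation \eqref{eq:13} gives $m+2q-4=3(q-3)$. This says $m=r-6$,
which is excluded.

If $p\ge3$, the difference of \eqref{eq:13} and \eqref{eq:31} is
$(p-4)u=(q-4)v$, which reduces to $(p-q)(m+4)=0$. So $p=q$ and $u=v$, and
\eqref{eq:13} gives $m+2p-4=4p-10$. Again $m=r-6$.

If $p=2$, equation \eqref{eq:13} reads
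\[
1=\frac1m+\frac{3(q-3)}{m+2q-4},\qquad\text{that is,}\qquad (m+2)(m+2-q)=0.
\]
So $m=r-4$, and $(n,r)=(16,8)$ by \eqref{eq:dim2} and \eqref{eq:star}. In this
case $\varphi$ is injective by assumption, so $v=0$ by \eqref{eq:chiral}, and
$\sigma=0$ by \eqref{eq:02}. This is a contradiction.

Suppose now that $r=6$. If $p$ is odd, \eqref{eq:chiral} gives $v=w=0$, so
$\sigma=\kappa=0$ by \eqref{eq:02} and \eqref{eq:11}. If $p=2$, equations
\eqref{eq:20}--\eqref{eq:11} read $\sigma=mu=(m+4)v$ and $\kappa=(m+4)w$. The
averages of \eqref{eq:main} for $(s,t)=(0,4),(2,2),(1,3)$ are now
\[
4(\kappa-8w)=Nu,\qquad 4(\kappa-4w)=Nv,\qquad 4(\sigma-u-3v)=Nw.
\]
The first two give $4m(m-4)w=N\sigma=4m(m+4)w$, so $w=0$ and $\kappa=0$. The
third then gives $(m^2-4)\sigma=0$, and $\sigma=0$ since $m>2$.

Thus $\rho^P$, and with it every $b_\alpha^P$, vanishes for $p\geq1$. So the
$b_\alpha$ are compatible, and they are symmetric by \eqref{eq:skew}. For
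$P=\emptyset$ the system \eqref{eq:gram} is invariant under permutations of
$\{1,\dots,r\}$ and has a unique solution, so all $b_\alpha$ coincide. The
formulae \eqref{eq:b} follow from the definition of $b_\alpha$ and from
\eqref{eq:02}. Injectivity follows from \eqref{eq:toy}.
\end{proof}

We turn to the four assertions of Theorem~\ref{thm:rigid}.

$(i)$ By \eqref{eq:b}, the form $b$ attached to the curvature of $D$ is a
constant multiple of $\Ric^\sym$, and the form attached to $D_XR\in\cK$ is
$D_Xb$. In particular $D_Xb$ is symmetric and compatible. With $J:=J_{12}$, the
$J$-component of the second Bianchi identity is
\[
(D_Xb)(JY,W)+(D_Yb)(JW,X)+(D_Wb)(JX,Y)=0.
\]
The $\pm i$-eigenspaces $V^\pm$ of $J$ are isotropic for every compatible form
and are exchanged by $J_{13}$. Take $X,Y,Z\in V^+$ and $W=J_{13}Z$. The
identity then says that $(D_Xb)(Y,J_{13}Z)$ is symmetric in $X,Y$. By
compatibility this expression is skew in $Y,Z$, so it vanishes. Hence $D_Xb=0$
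for $X\in V^+$, and in the same way for $X\in V^-$. By
Proposition~\ref{prop:b}, $DR=0$.

Suppose that $D+\gamma$ also makes $\varphi$ parallel, for some metric
connection on $E$. Then so does $D^f:=D+f^2\gamma$ for every function $f$. If
$f(x)=0$, the curvature $R^f$ of $D^f$ satisfies
\begin{equation}\label{eq:deform}
D^fR^f=DR+2\,\d f\otimes(\d f\wedge\gamma)\qquad\text{at }x.
\end{equation}
Both connections are locally symmetric and $\d f_x$ is arbitrary, so
$\gamma_x=0$.

$(ii)$ If $r=8$ and $\varphi$ is injective, then $b=0$ by \eqref{eq:chiral}
with $p=0$. If $r=7$ or $r\ge9$, the right hand side of \eqref{eq:main}
vanishes for $|I|=6$. Taking $P=\emptyset$ and $(s,t)=(0,6)$ gives
$\sigma=6(r-6)b$, whereas $\sigma=(m+2r-4)b$ by \eqref{eq:02}. So $b=0$ unless
$m=4(r-8)$, and we conclude by \eqref{eq:dim3}.

$(iii)$ By Proposition~\ref{prop:b}, $\Ric^\sym$ is compatible, and an
isomorphism between the tangent modules of two structures which matches the
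forms $\Ric^\sym$ also matches the curvature tensors. As both connections are
locally symmetric, it is the differential of a local affine diffeomorphism
\cite[Chapter~VI, Theorem~7.4]{KN}. This map matches the parallel bundles
$\varphi(\Lambda^2E)$, because it does so at one point.

For the converse, let $V$ satisfy \eqref{eq:star} and be listed in (ii), and
let $\cB$ be its space of compatible symmetric forms. Call $b\in\cB$
\emph{realisable} if it is attached to some $R\in\cK$ whose values $R(X,Y)$ are
$b$-skew. Since $R\mapsto b$ is linear and injective, the set of realisable
forms is closed, and it is stable under multiplication by scalars. We claim
that it is all of $\cB$.

By \cite[Table~2]{MS}, the compact symmetric spaces
\[
\frac{\Sp(k+2)}{\Sp(k)\times\Sp(2)},\qquad
\frac{\mathrm{SU}(k+4)}{\mathrm S(\mathrm U(k)\times\mathrm U(4))},\qquad
\frac{\SO(k+8)}{\SO(k)\times\SO(8)}
\]
of dimension $8k$ carry parallel even Clifford structures of ranks $5$, $6$,
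$8$, and the Rosenfeld planes
\[
\frac{\mathrm F_4}{\Spin(9)},\qquad
\frac{\mathrm E_6}{\Spin(10)\cdot\mathrm U(1)},\qquad
\frac{\mathrm E_7}{\Spin(12)\cdot\Sp(1)},\qquad
\frac{\mathrm E_8}{\Spin^+(16)}
\]
carry such structures of ranks $9$, $10$, $12$, $16$. These spaces are Einstein
with positive scalar curvature, so in each of them $b$ is a non-zero multiple
of the metric. Up to the orientation of $E$, a module of Euclidean type listed
in (ii) is determined by $(n,r)$, so it is the complexified tangent module of
one of these spaces. On such a module all non-degenerate elements of $\cB$ are
equivalent, hence realisable. They are dense in $\cB$, which proves the claim
for modules of Euclidean type. These include all modules with $r=8$.

If $r\ge9$ and $0\ne b\in\cB$, then $V/\ker b$ is of Euclidean type, and has
dimension at least $n$ by \eqref{eq:real}. So $b$ is non-degenerate and the
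previous case applies.

If $r=5$ or $6$, the module $V\oplus V^*$ is of Euclidean type and satisfies
\eqref{eq:star}. Extend $b\in\cB$ by zero, and let $R'$ realise the extension.
The module automorphism $\mathrm{id}_V\oplus(-\mathrm{id}_{V^*})$ preserves the
extension, so it preserves $R'$ by injectivity. Hence $R'(V,V)V\subset V$, and
by the first formula in \eqref{eq:b} the restriction of $R'$ to $V$ realises
$b$. The claim is proved.

Now let $b$ be a real compatible symmetric form on a real module $V_0$, and let
$R$ realise it on $V=V_0\otimes\C$. By injectivity of $R\mapsto\rho^\sym$, the
tensor $R$ is real. For the same reason $R(X,Y)\cdot R=0$, since the form
attached to this element of $\cK$ is $R(X,Y)\cdot b=0$. Hence the real values
of $R$ span a Lie algebra $\mathfrak h\subset\fg$, and the bracket
$[X,Y]:=-R(X,Y)$ makes $\mathfrak h\oplus V_0$ a symmetric Lie algebra. The
associated affine symmetric space has curvature $R$ and holonomy algebra
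$\mathfrak h$ \cite[Chapter~XI]{KN}. By Section~\ref{sec:prelim} it locally
carries the required structure.

$(iv)$ The Ricci tensor is symmetric by Theorem~\ref{thm:closed}, parallel by
(i), and non-zero by Proposition~\ref{prop:b}. We have just seen that it is
then non-degenerate, and that $(V,b)$ is isomorphic to the corresponding pair
for a Rosenfeld plane. So the complexified curvature tensors are isomorphic,
which is what we mean by a real form. This completes the proof of
Theorem~\ref{thm:rigid}.

\medskip

We can now justify the remark on holonomy made in the introduction. Suppose
that the parallel submodule $V_1:=\ker b$ is non-zero and has a
holonomy-invariant complement $V_2$. For $X,Y\in V_2$, the Bianchi identity
gives $R(X,Y)|_{V_1}=0$. Taking the trace against $J_\alpha$ on $V_1$ yields
$b(J_\alpha X,Y)=0$, and so $b=0$. Thus a non-zero degenerate $b$ never has
completely reducible holonomy.

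\section{Clifford-Weyl structures of arbitrary rank and signature}
\label{sec:weyl}

We prove Corollary~\ref{cor:weyl}. Choose $g\in c$. The module $V$ is of
Euclidean type, so for $r\ge5$ closedness follows from Theorem~\ref{thm:closed}
exactly as for definite $h$.

For $r\le4$ the argument of \cite{HM} applies after complexification. Put
$\Omega_\alpha:=g(J_\alpha\cdot,\cdot)$, and let $\Psi:=\Omega_{12}$ if $r=2$
and $\Psi:=\sum_\alpha\Omega_\alpha\wedge\Omega_\alpha$ if $r=3,4$. The form
$\Psi$ is annihilated by the $g$-skew elements of $\fg$, among which is
$R(X,Y)-F(X,Y)\,\mathrm{id}$. So $R(X,Y)\cdot\Psi=-(\deg\Psi)F(X,Y)\Psi$, and
the Bianchi identity gives $F\wedge\Psi=0$. For positive definite $g$ and $h$,
outside the cases \eqref{eq:six}, the exterior product with $\Psi$ is injective
on two-forms \cite[Sections~2 and~4]{HM}. Our pair $(V,g)$ is the
complexification of such a module, so $F=0$.

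Now let $r\ge5$ and $n>8$. As $V$ is of Euclidean type, \eqref{eq:star} holds
except possibly for $(n,r)=(16,8)$. Let $\cK_g\subset\cK$ consist of the
tensors with $g$-skew values. These spaces form a parallel bundle, and $F=0$,
so $R$ and all $D_XR$ lie in $\cK_g$.

Elements of $\cK_g$ are symmetric by pairs. By \eqref{eq:omega} we thus have
$\omega_\alpha=g(A_\alpha\cdot,\cdot)$, where $A_\alpha$ is a linear
combination of values of $R$ and so lies in $\fg$. Hence
\[
b_\alpha=g(B_\alpha\cdot,\cdot),\qquad
B_\alpha\in J_\alpha\fc+\sum_\beta\C\,J_{\alpha\triangle\beta}.
\]
For $B\in J_{I'}\fc$, the form $g(B\cdot,\cdot)$ lies in the eigenspace with
character $\chi_{I'}$. This has two consequences. First, $b_\alpha^\emptyset$
is a multiple of $g$. Second, if $r=8$, $p=2$ and $\alpha\subset Q$, then
neither $P$ nor $Q$ is of the form $\alpha$ or $\alpha\triangle\beta$. So
$b_\alpha^P=0$ for these $\alpha$, that is, $v=0$.

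For $(n,r)=(16,8)$, the proof of Proposition~\ref{prop:b} used the injectivity
of $\varphi$ only to obtain $v=0$ for $p=2$. So the proposition holds on
$\cK_g$ in this case too. The proof of Theorem~\ref{thm:rigid}(i) then gives
$Db=0$ and $DR=0$ in all cases, and $b=\lambda g$ for a function $\lambda$. If
$b=0$, then $D$ is flat. Otherwise $\lambda$ vanishes nowhere, and one of
$\pm b$ is a $D$-parallel metric in $c$. It is Einstein by \eqref{eq:b}. The
corollary is proved.

\section{Generic cases}\label{sec:generic}

It remains to prove Proposition~\ref{prop:generic}.

$(i)$ Suppose first that $r\le4$, or that $r=6$ and $\varphi$ is not injective,
or that $(n,r)$ is $(8,8)$ or $(16,10)$. We use the standard connections
attached to a graded complex semisimple Lie algebra
$\fl=\fl_{-1}\oplus\fl_0\oplus\fl_1$, cf.\ \cite{Ca}. In each of these cases
$(\fg,V)=(\fl_0,\fl_{-1})$ for some such $\fl$. Indeed, for $r=2,3,4,6$ the
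pair $(\fg,V)$ is a direct sum of one or two pairs
$(\mathfrak{sl}(d)\oplus\mathfrak{gl}(k),\C^d\otimes\C^k)$, with $d=1,2,2,4$
respectively, and such a pair comes from $\mathfrak{sl}(d+k)$. For $(8,8)$ and
$(16,10)$ we take $\fl=\mathfrak{so}(10)$ and $\fl=\mathfrak e_6$.

For $0\neq\zeta\in\fl_1$ put $\gamma(X):=[X,\zeta]\in\fg$. The Jacobi identity
gives $\gamma(X)Y=\gamma(Y)X$. If $H$ is the grading element and $B$ the
Killing form, then
\[
\tr\gamma(X)=-\tfrac12B(H,[X,\zeta])=\tfrac12B(X,\zeta),
\]
so $\tr\gamma\ne0$. Passing to the real or imaginary part, we may assume that
$\gamma$ is real. On the given real module, $D:=\d+f\gamma$ then defines a
Clifford-affine structure with $nF=\d f\wedge\tr\gamma$. This is non-zero for a
suitable linear function $f$.

If $(n,r)=(4,5)$, the real elements of $\fg$ form the algebra
$\R\oplus\mathfrak{sp}(4,\R)$, which contains $\R\oplus\mathfrak u(2)$. On a
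Hermitian surface which is not locally conformally K\"ahler, the Weyl
connection preserving the complex structure is not closed
\cite[Proposition~2(ii)]{HM}, so it provides an example. One may take $\C^2$
with the metric $e^{x_1x_3}(\d x_1^2+\d x_2^2)+\d x_3^2+\d x_4^2$, whose
fundamental form satisfies $\d\Omega=x_1\d x_3\wedge\Omega$.

Finally, let $r=6$ with $\varphi$ injective and $\tr\nu\ne0$. Then $n\ge12$, so
\eqref{eq:star} holds. Both half-spin modules occur in $V$, and they are dual
to each other. Hence there is a non-zero compatible symmetric form $b$, which
we may take to be real. Theorem~\ref{thm:rigid}(iii) provides a locally
symmetric structure with this $b$. For $|I|=4$, equation \eqref{eq:main}
reduces to $\rho-\rho^\top=-Nb$. Therefore $nF=Nb\ne0$.

$(ii)$ For $(8,8)$, for $(16,10)$ (with $h$ of signature $(5,5)$, say), and for
the non-injective modules of rank $6$, take $\gamma$ as above. By
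\eqref{eq:deform}, the connection $\d+f^2\gamma$ is not locally symmetric for a
suitable linear function $f$.

A non-flat Riemannian hyperk\"ahler metric is Ricci-flat, hence not locally
symmetric. In dimension $4$ its holonomy algebra lies in
$\mathfrak{su}(2)\subset\mathfrak{sp}(4,\R)$, and in dimension $8$ it lies in
$\mathfrak{sp}(2)=\mathfrak{spin}(5)\subset\mathfrak{spin}(6)
\subset\mathfrak{spin}(7)$. This covers $(4,5)$, $(8,5)$, $(8,6)$ and $(8,7)$.

Lastly, $\mathrm{SL}(2,\R)\cdot\SO(8)$ acting on $\R^2\otimes\R^8$ and
$\Spin(6,6)$ acting on $\R^{32}$ are holonomy groups of torsion-free
connections which are not locally symmetric, by \cite{CMS} and
\cite[Theorem~A and Table~3]{MeSc}. Regarding $\R^8$ as a half-spin module by
triality, we obtain examples for $(16,8)$ and $(32,12)$.

\begin{thebibliography}{99}

\bibitem{BM} F.~Belgun and A.~Moroianu,
\emph{Weyl-parallel forms, conformal products and Einstein-Weyl manifolds},
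Asian J. Math. 15 (2011), 499--520.

\bibitem{BB} L.~B\'erard Bergery,
\emph{Totally reducible holonomies of torsion-free affine connections},
arXiv:1304.2622.

\bibitem{Ca} A.~\v{C}ap,
\emph{AHS-structures and affine holonomies}, arXiv:0804.1838.

\bibitem{CMS} Q.-S.~Chi, S.~Merkulov and L.~Schwachh\"ofer,
\emph{On the existence of infinite series of exotic holonomies},
Invent. Math. 126 (1996), 391--411.

\bibitem{dWTN} B.~de Wit, A.~K.~Tollst\'en and H.~Nicolai,
\emph{Locally supersymmetric $D=3$ non-linear sigma models},
Nuclear Phys. B 392 (1993), 3--38.

\bibitem{Di} A.~Dikarev,
\emph{On holonomy of Weyl connections in Lorentzian signature},
arXiv:2005.08166.

\bibitem{Gr} J.~Grabbe,
\emph{On the holonomy groups of Weyl manifolds}, arXiv:1410.4253.

\bibitem{HM} C.~Hadfield and A.~Moroianu,
\emph{Local geometry of even Clifford structures on conformal manifolds},
Ann. Global Anal. Geom. (2018), arXiv:1611.01665.

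\bibitem{HV} J.~Hrdina and P.~Va\v{s}\'{\i}k,
\emph{Geometry of almost Cliffordian manifolds: classes of subordinated
connections}, Turkish J. Math. 38 (2014), 179--190.

\bibitem{KN} S.~Kobayashi and K.~Nomizu,
\emph{Foundations of Differential Geometry}, Vols.~I and~II,
Interscience, New York, 1963 and 1969.

\bibitem{MeSc} S.~Merkulov and L.~Schwachh\"ofer,
\emph{Classification of irreducible holonomies of torsion-free affine
connections}, Ann. of Math. 150 (1999), 77--149.

\bibitem{MS} A.~Moroianu and U.~Semmelmann,
\emph{Clifford structures on Riemannian manifolds},
Adv. Math. 228 (2011), 940--967.

\bibitem{Sc} L.~Schwachh\"ofer,
\emph{On affine connections whose holonomy is a tensor representation},
Z. Anal. Anwendungen 16 (1997), 119--130.

\end{thebibliography}

\end{document}
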